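\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\title{The volume of a line bundle through\\ peak sections and balanced metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\co}{\mathbf{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\overline{\partial}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\maketitle

\noindent{\it Abstract}: We give a direct proof of Boucksom's theorem that the volume of a pseudoeffective line bundle on a compact K\"ahler manifold is the largest mass $\int T_{ac}^n$ of a positive curvature current, and is attained by a current whose Monge-Amp\`ere density is constant. The lower bound on the volume comes from peak sections at a generic point. The extremal current is a limit of balanced metrics, identified by one application of Jensen's inequality. The theorems of Fujita, Yau and Hironaka and the holomorphic Morse inequalities are not used.

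\section{Introduction}

Let $L$ be a holomorphic line bundle on a compact connected complex manifold $X$ of dimension $n$. Its {\it volume}
$$v(L):=\limsup_{k\to+\infty}\frac{n!}{k^n}h^0(X,kL)$$
is a finite number, and $L$ is called big when it is non-zero. For ample $L$ the volume is the integral of the top power of a curvature form. Our purpose is to give a simpler proof of the following extension of this fact ([Bou02], Theorem 1.2 of the preprint version).

\begin{theo}[Boucksom] Let $X$ be compact K\"ahler and $L$ pseudoeffective.

\noindent $(i)$ The volume $v(L)$ is the supremum of $\int_XT_{ac}^n$ over all closed positive $(1,1)$-currents $T\in c_1(L)$.

\noindent $(ii)$ For every K\"ahler form $\omega$ with $\int_X\omega^n=1$, one of these currents satisfies $T_{ac}^n=v(L)\omega^n$ almost everywhere.
\end{theo}
Here pseudoeffective means that $c_1(L)$ contains at least one closed positive current. The absolutely continuous part $T_{ac}$ of such a current is a form with integrable coefficients, whose powers are taken pointwise.

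The original proof has two halves. To get $v(L)\geq\int_XT_{ac}^n$, Boucksom glues two regularizations due to Demailly, one by smooth forms [Dem82] and one by currents with analytic singularities [Dem92]. He then applies Bonavero's singular Morse inequalities [Bon93], which rest on resolution of singularities and on the holomorphic Morse inequalities. To get the extremal current, he applies Yau's theorem [Yau78] on the blow-ups provided by Fujita's theorem [Fuj94]. The later generalizations [Pop08] and [LMMW26] also go through singular Morse inequalities. When $X$ is projective, Berman [Ber09] computes the volume from Bergman kernels, after proving the $C^{1,1}$ regularity of envelopes. Yau's theorem can be traded for the variational method of [BBGZ13], which requires finite energy pluripotential theory.

None of these results is needed below, apart from the smoothing by convolution of [Dem82]. The other ingredients are classical, and are recalled where they are used.

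\noindent $(a)$ At almost every point, a plurisubharmonic (psh) weight looks like a Hermitian form at scale $1/\sqrt k$. We cut off the corresponding Gaussian section and correct it by solving a $\db$-equation. The usual $L^2$ estimate does not suffice for this, because the curvature is bounded below only on a measurable set and $L$ is not yet known to be big. We therefore keep the term of the Bochner-Kodaira identity which is usually discarded. It says that the test forms are nearly holomorphic, so that they cannot concentrate in the gaps of that set.

\noindent $(b)$ A balanced metric on $kL$ is obtained by minimizing a function of finitely many variables. Jensen's inequality turns the balancing condition into inequalities which are {\it linear} in the weight. These survive weak limits, and together they say that $T_{ac}^n\geq v(L)\omega^n$.

Peak sections go back to Tian [Tia90], and computing the volume from almost everywhere asymptotics of the Bergman function is the method of [Ber09]. The extra Bochner-Kodaira term is exploited in [DPS01] and [Bern02], and the use of an uncertainty principle to make up for degenerate curvature is in the spirit of [Chr91]. Balanced metrics are due to Bourguignon-Li-Yau [BLY94] and Donaldson [Don09]; for ample $L$ they are known to converge to the solution of the Monge-Amp\`ere equation ([Kel09], [BBGZ13]). What appears to be new is the use of Proposition 2.3 in $(a)$, and the passage to the limit in $(b)$.

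\section{Preliminary tools.}

We write $\lambda$ for Lebesgue measure on $\co^n$, $B(y,r)$ for a Euclidean ball, and $B_r=B(0,r)$. The value of a constant $C$ may change from line to line.

\subsection{A positive current at a generic point}

The weight of a singular metric $h$ on $L$ in a holomorphic frame $e$ is $\varphi=-\log|e|^2_h$, and the curvature of $h$ is $T=\frac{i}{2\pi}\partial\db\varphi\in c_1(L)$. If $X$ is K\"ahler, the $\partial\db$-lemma shows that every closed positive $T\in c_1(L)$ comes from a metric with psh weights. In a chart, let $Q_x(w)=\sum Q_{pq}(x)w_p\overline w_q$, where $Q_{pq}$ is the density of the absolutely continuous part of $\partial^2\varphi/\partial z_p\partial\overline z_q$. We will use the formulas
\begin{equation}\label{gauss}
\frac{T_{ac}^n}{n!}=\frac{\det Q_x}{\pi^n}\,d\lambda,\qquad
\int_{\co^n}e^{-P}d\lambda=\frac{\pi^n}{\det P},
\end{equation}
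where $P$ is any positive definite Hermitian form. Recall two classical facts.

\noindent $(i)$ (Calder\'on-Zygmund [CZ61]; see also [ABC14].) If $\varphi\in L^1_{loc}$ and $\Delta\varphi$ is a measure, then for almost every $x$ there is a polynomial $P$ of degree at most $2$ such that the mean of $|\varphi-P|$ on $B(x,t)$ is $o(t^2)$ as $t\to0$.

\noindent $(ii)$ ([H\"or90], 4.4.5.) If $\psi<1$ is psh on $B_1$ and $\psi(0)=0$, then $\int_{B_{1/2}}e^{-\psi}d\lambda$ is bounded by a constant depending only on $n$.

\begin{lem} Let $h$ have psh weights. For almost every point $x$ of a chart, taken as the origin, there is a frame $e$ near $x$ whose weight $\varphi$ satisfies
$$\varphi(0)=0,\qquad\varphi(z)\leq C|z|^2\ \mbox{ near }0,\qquad e^{-\psi_k}\to e^{-Q_x}\ \mbox{ in }L^2_{loc}(\co^n),$$
where $\psi_k(w):=k\varphi(w/\sqrt k)$.
\end{lem}
Proof: Take $P$ as in $(i)$. Multiplying the frame by the exponential of a holomorphic polynomial, we may assume that $P$ is a Hermitian form. Then $t^{-2}\varphi(tw)\to P(w)$ in $L^1_{loc}$ as $t\to0$. For almost every $x$, the complex Hessians of these functions converge weakly to $Q_x$, by Lebesgue's differentiation theorem for measures. Thus $P=Q_x=:Q$. The value $\varphi(0)$ is the limit of the means of $\varphi$ on small balls, which is $0$. The submean inequality bounds $t^{-2}\varphi(tw)$ from above for $|w|\leq1$, so $\varphi\leq C|z|^2$.

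Since $\psi_k\to Q$ locally in measure, it remains to bound $e^{-\psi_k}$ in $L^3$ near each point $a$. Choose $r$ with $|Q-Q(a)|<1/6$ on $\overline B(a,5r)$. For large $k$, Hartogs' lemma gives $\psi_k<Q(a)+1/6$ on this ball, and $\psi_k(a_k)>Q(a)-1/6$ at some $a_k\in B(a,r)$. Applying $(ii)$ to $3(\psi_k-\psi_k(a_k))$ on $B(a_k,4r)$ bounds $\int_{B(a,r)}e^{-3\psi_k}d\lambda$, q.e.d.

\subsection{Propagation of smallness}

We start with a form of the two-constants theorem. Here $\|\cdot\|_S$ denotes the $L^2$ norm on a measurable set $S$.

\begin{lem} Let $S\subset B_3$ fill a proportion at least $\theta$ of $B(y,2)$ for every $y\in B_1$. If $0<a\leq b$ and $f:\overline B_3\to\co^N$ is smooth, with $\|f\|_S+\|\db f\|_{B_3}\leq a$ and $\|f\|_{B_3}\leq b$, then
$$\|f\|_{B_1}\leq Ca^{\theta}b^{1-\theta},$$
where $C$ depends only on the dimensions.
\end{lem}
Proof: Solving $\db$ on the ball ([H\"or90], 4.4.2), we find a holomorphic $F$ with $\|f-F\|_{B_3}\leq Ca$. Then $\|F\|_S\leq Ca$ and $\|F\|_{B_3}\leq Cb$. We bound the psh function $\log|F|$ by $\log a+|F|/a$ on $S$, and by $\log b+|F|/b$ elsewhere. Averaging over $B(y,2)$ gives $\log|F(y)|\leq\theta\log a+(1-\theta)\log b+C$ for $y\in B_1$, q.e.d.

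\begin{prop} Let $\omega$ be a Hermitian form on $X$ and $h_0$ a smooth metric on $L$. Let $z$ be coordinates centered at a density point of a measurable set $G\subset X$. For every $R\geq1$ there is a constant $C_R$ such that, for all large $k$, every smooth $kL$-valued $(n-1,0)$-form $\gamma$ on $X$ satisfies
$$\|\gamma\|_{\{|z|<R/\sqrt k\}}\leq C_R\left(\|\gamma\|_G+\|\db\gamma\|_X\right),$$
the norms being defined by $k\omega$ and $h_0^k$.
\end{prop}
Proof: By homogeneity it is enough to bound the left hand side when $\|\gamma\|_G+\|\db\gamma\|_X\leq1$. All constants will be independent of $k$ and $\gamma$.

We first show that $b:=\max(1,\|\gamma\|_X)\leq e^{Ck}$. Call a set $S$ {\it controlled} if $\|\gamma\|_S\leq e^{Ck}b^{1-\theta}$ for some constants $C$ and $\theta\in(0,1]$. Thus $G$ is controlled. Cover $X$ by finitely many coordinate balls $B_1$, with $\overline B_3$ inside a chart on which $L$ is trivial. There our norms and the Euclidean ones differ by a factor at most $e^{Ck}$. By Lemma 2.2, a ball of the cover which meets a controlled set in positive measure is itself controlled. As $X$ is connected, all of them are. Hence $b\leq e^{Ck}b^{1-\theta}$ for some $C$ and $\theta>0$, which proves the claim.

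We now descend to the scale $1/\sqrt k$. Fix a small $\delta>0$ such that $G$ fills at least $17/18$ of $B(y,2t)$ whenever $|y|<t\leq\delta$. Fix also a frame in which the weight of $h_0$ is $O(|z|^2)$. Put $w=\sqrt k\,z$ and
$$M(r):=\log\max\left(1,\|\gamma\|_{\{|w|<r\}}\right),\qquad 1\leq r\leq3\delta\sqrt k.$$
Suppose $r\leq\delta\sqrt k$. On $\{|w|<3r\}$, our norms and the Euclidean norms in the coordinates $w/r$ differ by a factor at most $e^{Cr^2}$. Lemma 2.2, with the bounds $e^{Cr^2}$ and $e^{Cr^2+M(3r)}$, gives $M(r)\leq M(3r)/18+Cr^2$, that is
$$\frac{M(r)}{r^2}\leq\frac12\,\frac{M(3r)}{(3r)^2}+C.$$
If $r\geq\delta\sqrt k$, then $M(r)/r^2\leq C$ by the first step. Therefore $\sup_rM(r)/r^2\leq2C$, q.e.d.

\subsection{An $L^2$ existence lemma}

Let $(X,\omega)$ be compact K\"ahler, and let $h$ be a metric on $L$ with psh weights and curvature $T$. Convolution along the exponential map ([Dem82], Th\'eor\`eme 9.1) gives smooth metrics $h_1\leq h_2\leq\dots$ converging to $h$ at every point, with the following property. If $\tau_j$ is the lowest eigenvalue of the Chern curvature $i\Theta(h_j)$ with respect to $\omega$, and $\tau\geq0$ is that of $2\pi T_{ac}$, then
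\begin{equation}\label{smooth}
\tau_j\geq-C\ \mbox{ everywhere},\qquad\liminf_j\tau_j\geq\tau\ \mbox{ almost everywhere}.
\end{equation}

Fix $k$ and equip $X$ with the metric $k\omega$. For $kL$-valued forms, let $\|\cdot\|_j$ and $\|\cdot\|$ be the $L^2$ norms defined by $h_j^k$ and $h^k$. If $\alpha$ is a smooth $(n,1)$-form, its image $*\alpha$ under the Hodge star is an $(n-1,0)$-form with the same pointwise norm. The Bochner-Kodaira identity ([Dem12], Chapter VII) gives
\begin{equation}\label{BK}
\|\db\alpha\|_j^2+\|\db^*_j\alpha\|_j^2\geq\|\db(*\alpha)\|^2_j+\int_X\tau_j|\alpha|_j^2\,dV.
\end{equation}
We write $\tau_j=\tau_j^+-\tau_j^-$ for the positive and negative parts. The next lemma is the existence argument of [Dem82], with the first term on the right retained.

\begin{lem} Let $g$ be a smooth $\db$-closed $kL$-valued $(n,1)$-form, and $\eta\geq0$. Assume that for all large $j$ and all smooth $\alpha$
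$$|\langle g,\alpha\rangle_j|^2\leq\eta^2\Big(\|\db(*\alpha)\|_j^2+\int_X\tau_j^+|\alpha|^2_j\,dV\Big).$$
Then $g=\db u$ for some $u$ with $\|u\|\leq\eta$.
\end{lem}
Proof: By (\ref{smooth}), the functions $\rho_j:=(\tau_j^-)^{1/2}$ are uniformly bounded and tend to $0$ almost everywhere. For smooth $\db$-closed $\alpha$, (\ref{BK}) gives $|\langle g,\alpha\rangle_j|^2\leq\eta^2(\|\db_j^*\alpha\|_j^2+\|\rho_j\alpha\|^2_j)$. By the Hahn-Banach theorem there are $u_j$, $f_j$ with $\|u_j\|_j^2+\|f_j\|_j^2\leq\eta^2$ such that, for these $\alpha$,
$$\langle g,\alpha\rangle_j=\langle u_j,\db_j^*\alpha\rangle_j+\langle\rho_jf_j,\alpha\rangle_j.$$
Replace $\rho_jf_j$ by its orthogonal projection $r_j$ on $\ker\db$. The identity then also holds for $\db_j^*$-exact $\alpha$, all terms being zero. By the Hodge decomposition it holds for every smooth $\alpha$, so $g=\db u_j+r_j$.

Along a subsequence, $u_j\to u$ and $r_j\to r$ weakly for the mutually equivalent norms $\|\cdot\|_i$. Then $g=\db u+r$ and $\db r=0$, while $\|u\|\leq\eta$ and $\|r\|<+\infty$ by monotone convergence. For $j\geq i$, the Cauchy-Schwarz inequality gives
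$$|\langle r_j,r\rangle_j-\langle r_j,r\rangle_i|\leq\|r_j\|_j\left(\|r\|^2-\|r\|_i^2\right)^{1/2},$$
so that $\langle r_j,r\rangle_j\to\|r\|^2$. On the other hand $|\langle r_j,r\rangle_j|=|\langle f_j,\rho_jr\rangle_j|\leq\eta\|\rho_jr\|$ tends to $0$ by dominated convergence. Hence $r=0$, q.e.d.

\section{The volume formula}

\subsection{From currents to sections}

This part is devoted to the lower bound.

\begin{prop} If $X$ is compact K\"ahler and $T\in c_1(L)$ is a closed positive current, then
$$\liminf_{k\to+\infty}\frac{n!}{k^n}h^0(X,kL)\geq\int_XT_{ac}^n.$$
\end{prop}
We keep the notation of Section 2.3. Let $(s_p)$ be an orthonormal basis of the space of $s\in H^0(X,K_X+kL)$ with $\|s\|<+\infty$, and let $\beta_k:=\sum|s_p|^2_{h^k}dV$ be the Bergman measure. Its mass is at most $h^0(X,K_X+kL)$, and $\beta_k\geq|s|^2_{h^k}dV/\|s\|^2$ pointwise for each non-zero $s$ in this space.

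\begin{lem} One has $\liminf k^{-n}\beta_k\geq T_{ac}^n/n!$ almost everywhere.
\end{lem}
Proof: By (\ref{smooth}), almost every $x$ at which $T_{ac}$ is positive definite is a density point of
$$G:=\{\tau_j\geq1/m\mbox{ for all }j\geq m\}$$
for some integer $m\geq1$. It suffices to consider such a point at which Lemma 2.1 holds. We use the notation of that lemma, with $Q=Q_x$ and $w=\sqrt k\,z$. Since $\varphi\leq C|z|^2$, a partition of unity gives a smooth metric $h_0\leq h$ on $L$ whose weight near $x$ is $C|z|^2$. For fixed $k$, the open sets $\{2h_j^k>h_0^k\}$ increase with $j$ and cover $X$. Thus $h_0^k\leq2h_j^k$ for large $j$.

Let $R\geq2$, and let $0\leq\chi\leq1$ be a cut-off function supported in $B_R$ and equal to $1$ on $B_{R-1}$, with $|\db\chi|\leq2$. For large $k$ we set
$$\xi:=\chi(w)\,dw\otimes e^k,\qquad g:=\db\xi,$$
where the constant $n$-form $dw$ is normalized so that $|dw\otimes e^k|^2_{h^k}dV=e^{-\psi_k}d\lambda(w)$.

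Let $\alpha$ be a smooth $(n,1)$-form and $\gamma=*\alpha$. We split the integral $\langle g,\alpha\rangle_j$ in two. The part over $G$ is at most $\|g\|\,\|\gamma\|_{j,G}$ in absolute value. On the support of $g$ we have $h_j^k\leq h^k=e^{C|w|^2-\psi_k}h_0^k$, so the part over $X\setminus G$ is at most
$$C_R\Big(\int_{B_R\setminus\sqrt k\,G}e^{-2\psi_k}d\lambda\Big)^{1/2}\|\gamma\|_{0,\{|w|<R\}},$$
where the index $0$ refers to $h_0^k$. The integral here tends to $0$, because $e^{-\psi_k}$ converges in $L^2(B_R)$ and $\lambda(B_R\setminus\sqrt k\,G)\to0$. We estimate the last factor by Proposition 2.3, and then use $h_0^k\leq2h_j^k$. This yields $\ep_k\to0$, independent of $j$ and $\alpha$, such that
$$|\langle g,\alpha\rangle_j|\leq(\|g\|+\ep_k)\left(\|\gamma\|_{j,G}+\|\db\gamma\|_j\right)$$
once $j$ is large in terms of $k$. Since $\tau_j\geq1/m$ on $G$, Lemma 2.4 gives $u$ with $\db u=g$ and $\|u\|\leq\sqrt{2m}\,(\|g\|+\ep_k)$. By Lemma 2.1, as $k\to+\infty$,
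$$\limsup\|u\|\leq\eta_R:=C\Big(\int_{|w|\geq R-1}e^{-Q}d\lambda\Big)^{1/2},\qquad\lim\|\xi\|^2\leq\int_{\co^n}e^{-Q}d\lambda,$$
with $C$ independent of $R$.

The section $s:=\xi-u$ is holomorphic. Write $s=F(w)\,dw\otimes e^k$ near $x$. On $B_1$ we have $\chi=1$ and $\psi_k\leq C$, so the mean value inequality for $F-1$ gives $|F(0)-1|\leq C\|u\|$. As $\psi_k(0)=0$ and $d\lambda(w)=k^nd\lambda(z)$, we obtain for large $R$
$$\liminf_k\frac{\beta_k(x)}{k^nd\lambda(z)}\geq\liminf_k\frac{|F(0)|^2}{\|s\|^2}\geq\frac{(1-C\eta_R)^2}{\left((\int e^{-Q}d\lambda)^{1/2}+\eta_R\right)^2}.$$
We let $R\to+\infty$ and use (\ref{gauss}), q.e.d.

\medskip
By Fatou's lemma, Proposition 3.1 now holds with $K_X+kL$ in place of $kL$. To remove $K_X$ we use Kodaira's argument, together with Siegel's lemma: if $Y\subset X$ is an irreducible hypersurface and $E$ a line bundle on $X$, then $h^0(Y,E+kL)=O(k^{n-1})$. (The divisor of a non-zero section on $Y$ has volume $O(k)$, hence multiplicity $O(k)$ at a fixed smooth point by Lelong's inequality. A section is thus determined by a jet of order $O(k)$.)

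We may assume $\int_XT_{ac}^n>0$, so that $h^0(X,K_X+kL)\geq ck^n$ for large $k$, with $c>0$. Let $D$ be the divisor of a non-zero section of some $K_X+lL$. Subtracting the components of $2D$ one at a time, we see from Siegel's lemma that vanishing along $2D$ imposes only $O(k^{n-1})$ conditions on $H^0(X,K_X+kL)$. Hence $K_X+k_0L-2D=(k_0-2l)L-K_X$ has a non-zero section for some $k_0$. Multiplication by this section embeds $H^0(X,K_X+kL)$ into $H^0(X,(k+k_0-2l)L)$ for all $k$, and Proposition 3.1 follows.

\subsection{From sections to currents}

This part uses nothing from the preceding ones except the notation and (\ref{gauss}).

\begin{prop} Let $\mu$ be a smooth positive volume form of mass $1$ on $X$. If $v(L)>0$, there is a closed positive $T\in c_1(L)$ with $T_{ac}^n\geq v(L)\mu$ almost everywhere.
\end{prop}
Theorem 1.1 follows at once. If $v(L)=0$, Proposition 3.1 shows that $T_{ac}^n=0$ almost everywhere for every closed positive $T\in c_1(L)$, and there is at least one such $T$. If $v(L)>0$, we take $\mu=\omega^n$. The current of Proposition 3.3 has $\int_XT_{ac}^n\leq v(L)$ by Proposition 3.1, which forces $T_{ac}^n=v(L)\omega^n$ almost everywhere. This is $(ii)$, and together with Proposition 3.1 it gives $(i)$.

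Fix a smooth metric $h_0$ on $L$. Recall that the functions $u$ such that $\sup_Xu=0$ and $h_0e^{-u}$ has psh weights form a compact subset of $L^1(X)$. For a tuple $s=(s_1,\dots,s_N)$ of sections of $kL$ we write $|s|^2=\sum|s_p|^2$. The following lemma is due to [BLY94] and [Don09]; we include its short proof.

\begin{lem}[Balanced bases] If $N:=h^0(X,kL)>0$, there is a basis $s$ of $H^0(X,kL)$ such that
$$\int_X\frac{s_p\overline s_q}{|s|^2}\,d\mu=\frac{\delta_{pq}}{N}.$$
\end{lem}
Proof: The function $\Psi(s):=\int_X\log|s|^2_{h_0^k}d\mu$ is continuous on non-zero $N$-tuples, by the compactness just recalled. It satisfies $\Psi(ts)=\Psi(s)+2\log t$ for $t>0$, so it tends to $+\infty$ at infinity. It therefore has a minimum $s$ on the closed set of bases with a given determinant $s_1\wedge\dots\wedge s_N\neq0$. Differentiate $\Psi(e^{tH}s)$ at $t=0$, for $H$ Hermitian and traceless. We find that the matrix of the statement is orthogonal to all such $H$. It is thus scalar, and its trace is $1$, q.e.d.

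\medskip
We turn to Proposition 3.3. Put $N_k=h^0(X,kL)$, and let $k\to+\infty$ along a sequence such that $n!N_k/k^n\to v(L)$. For each $k$ choose a balanced basis $s$, scaled so that $\sup_X|s|_{h_0^k}=1$. The functions $\varphi_k:=\frac1k\log|s|^2$, computed in local frames, are the psh weights of a metric on $L$. By compactness we may assume that they converge in $L^1_{loc}$ to the psh weights $\varphi$ of a metric on $L$. We claim that its curvature $T$ has the required property.

We work in a chart where $L$ is trivial, and write $\mu=f\,d\lambda$. If $s(x)\neq0$, the section $\sigma:=\sum\overline{s_p(x)}\,s_p/|s(x)|$ satisfies
\begin{equation}\label{bal}
|\sigma(x)|^2=e^{k\varphi_k(x)},\qquad\int_X|\sigma|^2e^{-k\varphi_k}d\mu=\frac1{N_k}.
\end{equation}
Given a positive definite Hermitian form $P$ and $R>0$, consider the probability measure
$$d\nu:=Z^{-1}\mathbf{1}_{B_R}e^{-P}d\lambda,\qquad Z:=\int_{B_R}e^{-P}d\lambda.$$
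We restrict the integral in (\ref{bal}) to the points $y=x+w/\sqrt k$ with $w\in B_R$, and get
$$\frac{k^n}{N_k}\geq Z\int|\sigma(y)|^2e^{-k\varphi_k(y)}f(y)\,e^{P(w)}d\nu(w).$$
Take logarithms and apply Jensen's inequality. Since $\nu$ is invariant under $w\mapsto e^{it}w$, the submean inequality gives $\int\log|\sigma(y)|^2d\nu\geq\log|\sigma(x)|^2=k\varphi_k(x)$. The section $\sigma$ thus disappears, and what remains is
\begin{equation}\label{lin}
D_k\varphi_k(x)\geq\int P\,d\nu+\log\frac{ZN_k}{k^n}+\int\log f(y)\,d\nu,
\end{equation}
where $D_k$ is the linear operator
$$D_ku(x):=k\int\left(u(x+w/\sqrt k)-u(x)\right)d\nu(w).$$
On any compact subset of the chart, (\ref{lin}) holds almost everywhere once $k$ is large, and its right hand side converges uniformly.

The operator $D_k$ is formally self-adjoint. For a test function $\chi$, Taylor's formula and the circle invariance of $\nu$ show that $D_k\chi$ converges uniformly, with support in a fixed compact set, to
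$$D\chi:=\sum_{p,q}\Big(\int w_p\overline w_q\,d\nu\Big)\frac{\partial^2\chi}{\partial z_p\partial\overline z_q}.$$
Hence $D_k\varphi_k\to D\varphi$ as distributions, and (\ref{lin}) passes to the limit. Now $D\varphi$ is a measure whose absolutely continuous part has density $\int Q_x\,d\nu$. Therefore
$$\int(Q_x-P)\,d\nu\geq\log\frac{Z\,v(L)f(x)}{n!}\qquad\mbox{for almost every }x.$$
Outside a single null set, this holds for all integers $R$ and all $P$ with coefficients in $\mathbf{Q}(i)$. When $P\geq Q_x$ the left hand side is at most $0$, so $Z\,v(L)f(x)\leq n!$. Letting $R\to+\infty$ gives $v(L)f(x)\leq n!\,\pi^{-n}\det P$. Finally we let $P$ decrease to $Q_x$, and (\ref{gauss}) gives $v(L)\mu\leq T_{ac}^n$ at $x$. This proves Proposition 3.3, and with it Theorem 1.1.

\subsection{Miscellaneous}

The K\"ahler hypothesis plays no role in Proposition 3.3, whose proof applies to any compact complex manifold. In the K\"ahler case, Propositions 3.1 and 3.3 together also recover the known fact that the upper limit defining $v(L)$ is a limit.

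In the second part of [Bou02], formula $(i)$ is taken as the definition of the volume of an arbitrary pseudoeffective $(1,1)$-class. Our arguments are based on holomorphic sections, and we make no claim about that extension.

\section{References.}
\begin{itemize}
\item{\bf [ABC14]} Alberti, G.; Bianchini, S.; Crippa, G.\ --- {\sl On the $L^p$-differentiability of certain classes of functions}, Rev. Mat. Iberoam. {\bf 30} (2014), 349--367.

\item{\bf [Ber09]} Berman, R.\ --- {\sl Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. {\bf 131} (2009), 1485--1524.

\item{\bf [BBGZ13]} Berman, R.; Boucksom, S.; Guedj, V.; Zeriahi, A.\ --- {\sl A variational approach to complex Monge-Amp\`ere equations}, Publ. Math. IH\'ES {\bf 117} (2013), 179--245.

\item{\bf [Bern02]} Berndtsson, B.\ --- {\sl An eigenvalue estimate for the $\db$-Laplacian}, J. Diff. Geom. {\bf 60} (2002), 295--313.

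\item{\bf [Bon93]} Bonavero, L.\ --- {\sl In\'egalit\'es de Morse holomorphes singuli\`eres}, C. R. Acad. Sci. S\'erie I {\bf 317} (1993), 1163--1166.

\item{\bf [Bou02]} Boucksom, S.\ --- {\sl On the volume of a line bundle}, Internat. J. Math. {\bf 13} (2002), 1043--1063; arXiv preprint, January 2002.

\item{\bf [BLY94]} Bourguignon, J.-P.; Li, P.; Yau, S.-T.\ --- {\sl Upper bound for the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. {\bf 69} (1994), 199--207.

\item{\bf [CZ61]} Calder\'on, A.P.; Zygmund, A.\ --- {\sl Local properties of solutions of elliptic partial differential equations}, Studia Math. {\bf 20} (1961), 171--225.

\item{\bf [Chr91]} Christ, M.\ --- {\sl On the $\db$ equation in weighted $L^2$ norms in $\co^1$}, J. Geom. Anal. {\bf 1} (1991), 193--230.

\item{\bf [Dem82]} Demailly, J.-P.\ --- {\sl Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. {\bf 15} (1982), 457--511.

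\item{\bf [Dem92]} Demailly, J.-P.\ --- {\sl Regularization of closed positive currents and intersection theory}, J. Alg. Geom. {\bf 1} (1992), 361--409.

\item{\bf [Dem12]} Demailly, J.-P.\ --- {\sl Complex analytic and differential geometry}, online book, Institut Fourier (2012).

\item{\bf [DPS01]} Demailly, J.-P.; Peternell, T.; Schneider, M.\ --- {\sl Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. {\bf 12} (2001), 689--741.

\item{\bf [Don09]} Donaldson, S.K.\ --- {\sl Some numerical results in complex differential geometry}, Pure Appl. Math. Q. {\bf 5} (2009), 571--618.

\item{\bf [Fuj94]} Fujita, T.\ --- {\sl Approximating Zariski decomposition of big line bundles}, Kodai Math. J. {\bf 17} (1994), 1--3.

\item{\bf [H\"or90]} H\"ormander, L.\ --- {\sl An introduction to complex analysis in several variables}, 3rd edition, North-Holland (1990).

\item{\bf [Kel09]} Keller, J.\ --- {\sl Ricci iterations on K\"ahler classes}, J. Inst. Math. Jussieu {\bf 8} (2009), 743--768.

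\item{\bf [LMMW26]} Liu, B.; Ma, X.; Marinescu, G.; Wang, H.\ --- {\sl Heat kernel asymptotics for sequences of holomorphic line bundles}, arXiv:2612.02019 (2026).

\item{\bf [Pop08]} Popovici, D.\ --- {\sl Regularization of currents with mass control and singular Morse inequalities}, J. Diff. Geom. {\bf 80} (2008), 281--326.

\item{\bf [Tia90]} Tian, G.\ --- {\sl On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Diff. Geom. {\bf 32} (1990), 99--130.

\item{\bf [Yau78]} Yau, S.-T.\ --- {\sl On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.
\end{itemize}
\end{document}
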